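\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\numberwithin{equation}{section}

\begin{document}

\title{An $L^p$ Holley--Stroock Lemma under an Arbitrary\\ Curvature Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_1$ satisfy a log-Sobolev inequality with constant $\rho$ on a Riemannian manifold, and let $\mu_2=h\mu_1$ have Bakry--\'Emery curvature at least $-\kappa$. The inequality is known to pass to $\mu_2$ if $h$ and $1/h$ are both bounded (Holley--Stroock), or if $h$ is bounded and $\kappa<2\rho$ (E.~Milman). We show that it passes to $\mu_2$, with a dimension-free constant, whenever $h\in L^a(\mu_2)$, $1/h\in L^b(\mu_2)$ and $1/a+1/b<2\rho/\kappa$. In particular, up to a universal constant, the $L^\infty$ norms in the Holley--Stroock lemma may be replaced by $L^p$ norms with $p=2+2\kappa/\rho$, however large $\kappa$ is. The threshold is exact: on it the Poincar\'e inequality survives and the log-Sobolev inequality may fail, and beyond it both may fail. The estimate has the optimal order in the distance to the threshold, and the optimal power of the norms of $h$ and $1/h$.
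\end{abstract}

\section{Introduction}

Let $(M,g)$ denote a smooth complete connected Riemannian manifold of dimension at least two, with geodesic distance $d$, and let $\mu$ denote an absolutely continuous probability measure on $M$. The log-Sobolev constant $\rho_{LS}(\mu)$ and the spectral gap (or Poincar\'e constant) $\rho_{SG}(\mu)$ are the largest constants for which:
\[
\rho_{LS}(\mu)\,\Ent_\mu(f^2)\le\int|\nabla f|^2d\mu ~,\qquad \rho_{SG}(\mu)\,\Var_\mu(f)\le\int|\nabla f|^2d\mu ~,
\]
for all locally Lipschitz $f$. Here $\Ent_\mu(f^2)=\int f^2\log(f^2/\int f^2d\mu)\,d\mu$. One always has $\rho_{SG}\ge2\rho_{LS}$.

This work is concerned with the behaviour of these constants under a change of measure. Throughout, $\mu_1$ is an absolutely continuous probability measure with $\rho_{LS}(\mu_1)\ge\rho>0$, and $\mu_2=h\mu_1$ is a second probability measure. The lemma of Holley and Stroock \cite{HS} asserts that:
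\begin{equation}\label{eq:HS}
\rho_{LS}(\mu_2)\ge\frac{\rho}{\norm{h}_{L^\infty}\norm{1/h}_{L^\infty}} ~.
\end{equation}
The $L^\infty$ norms cannot be replaced by $L^p$ norms in general, since the latter do not detect a very high and very thin wall in the potential of $\mu_2$. A lower bound on the curvature forces high walls to be thick. Our purpose is to determine exactly how much integrability is then required.

\subsection{Setup}

We work in the setting of \cite{M2}.

\begin{dfn*}
Let $\kappa\ge0$. A probability measure is \emph{smoothly $\kappa$-semi-convex} if it has the form $e^{-\psi}\,vol_M|_S$, where $S\subset M$ is a geodesically convex domain, $\psi\in C^2(S)$, and $Ric_g+Hess_g\psi\ge-\kappa g$ on $S$. A total-variation limit of such measures is called \emph{$\kappa$-semi-convex}.
\end{dfn*}

In Euclidean space, this covers every probability density $e^{-V}$ for which $V+\kappa|x|^2/2$ is convex. Only the perturbed measure $\mu_2$ will be assumed semi-convex.

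\subsection{Previously known stability results}

E.~Milman \cite{M2} discovered that the bound on $1/h$ in (\ref{eq:HS}) can be dropped if $\mu_2$ is $\kappa$-semi-convex and $\kappa<2\rho$. In that case $\rho_{LS}(\mu_2)$ is bounded below by an unspecified function of $\rho$, $\kappa$ and $\norm{h}_{L^\infty}$, and by $c\rho/(1+\log\norm{h}_{L^\infty})$ when $\kappa=0$. Barthe and Milman \cite{BM} extended this to $h\in L^p(\mu_1)$, $p>1$. In the present normalization, they proved that:
\begin{equation}\label{eq:BM}
\vartheta:=1-\frac{4p}{p-1}\frac{\kappa}{2\rho}>0\quad\Rightarrow\quad
\rho_{LS}(\mu_2)\ge c\rho\,\frac{p-1}{p}\exp\brac{-C\,\frac{1+\log\norm{h}_{L^p(\mu_1)}}{\vartheta}} ~,
\end{equation}
again with a logarithmic bound when $\kappa=0$. Both proofs transfer Gaussian concentration from $\mu_1$ to $\mu_2$, and then use the equivalence of concentration and isoperimetry from \cite{M1} (see also \cite{GRS}). By an example of Chen and Wang \cite{CW}, the second step is impossible for large $\kappa/\rho$. The resulting smallness condition on $\kappa$ is singled out in \cite{BM} as the main limitation of the method.

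Other results on unbounded perturbations use hypotheses of a different kind. These include exponential integrability of $|\nabla\log h|^2$ (Aida--Shigekawa \cite{AS}; see Cattiaux--Guillin \cite{CG} for explicit constants and second-order variants) and growth conditions (Bakry--Ledoux--Wang \cite{BLW}). See also \cite{CCG} for weak and weighted inequalities.

\subsection{Stability under two-sided $L^p$ perturbations}

Given $a\in(0,\infty]$ and $b\in[1,\infty]$, we measure the size of the perturbation by:
\[
L:=\norm{h}_{L^a(\mu_2)}\,\norm{1/h}_{L^b(\mu_2)}\ge1 ~.
\]
For $b>1$ we require that $h>0$ $\mu_1$-almost everywhere. For $b=1$ the second factor is defined to be $1$, so nothing is assumed on $1/h$, and $h$ may vanish. Set:
\begin{equation}\label{eq:param}
k:=\frac{\kappa}{2\rho} ~,\quad \alpha:=1+\frac1a ~,\quad\beta:=1-\frac1b ~,\quad
\theta:=1-k\brac{\frac1a+\frac1b} ~,\quad\sigma:=\frac{k}{1+\beta k} ~.
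\end{equation}

\begin{thm}\label{thm:main}
Assume that $\rho_{LS}(\mu_1)\ge\rho>0$, that $\mu_2=h\mu_1$ is $\kappa$-semi-convex, and that $L<\infty$. If $\theta\ge0$, then:
\[
\rho_{LS}(\mu_2)\ge c\,\theta^2\Lambda\quad\text{and}\quad\rho_{SG}(\mu_2)\ge c\,\Lambda ~,\qquad\text{where}\quad
\Lambda:=\frac{\rho\,L^{-\sigma}}{\alpha+\frac{\log L}{1+\beta k}} ~,
\]
and $c>0$ is a universal constant.
\end{thm}

The following special cases relate this to the results above.
\begin{enumerate}
\item $a=\infty$, $b=1$. This is the situation of \cite{M2}, and we obtain:
\[
\rho_{LS}(\mu_2)\ge c\rho\brac{1-\frac{\kappa}{2\rho}}^2\frac{\norm{h}_{L^\infty}^{-\kappa/(2\rho)}}{1+\log\norm{h}_{L^\infty}} ~,
\]
together with a spectral gap in the critical case $\kappa=2\rho$.
\item $a=p-1$, $b=1$. The factor $4$ in (\ref{eq:BM}) becomes $1$, and the exponent $C/\vartheta$ of $\norm{h}_{L^p(\mu_1)}$ becomes $\frac{p}{p-1}k\le1$.
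\item $a=b=\infty$. Here $\theta=1$ for every $\kappa$, and $\Lambda\ge\rho/L$. The power $L^{-1}$ in (\ref{eq:HS}) improves to $L^{-\kappa/(2\rho+\kappa)}$, up to the logarithmic factor.
\item $a,b<\infty$. This is the main novelty: \emph{every} $\kappa$ is admissible, once $a$ and $b$ are of the order of $\kappa/\rho$. For instance (Corollary \ref{cor:Lp}):
\[
\rho_{LS}(\mu_2)\ge\frac{c\,\rho}{\norm{h}_{L^p(\mu_1)}\norm{1/h}_{L^p(\mu_1)}} ~,\qquad p=2+\frac{2\kappa}{\rho} ~.
\]
\end{enumerate}

Theorem \ref{thm:sharp} shows that the condition on $\theta$, the factor $\theta^2$ and the exponent $\sigma$ are best possible for all $a$, $b$ and $\kappa/\rho$, already when $\mu_1$ is Gaussian. The logarithmic factor is optimal when $\kappa=0$; we do not determine its best power when $\kappa>0$.

\subsection{Organization}

Section \ref{sec:pre} fixes the notation and recalls the needle decomposition. In Section \ref{sec:lip} we prove the main tool: under semi-convexity, a function of small Dirichlet energy can be traded for a $1$-Lipschitz function, whose energy near its zero level is controlled. Since the new gradient is bounded, H\"older's inequality carries this information from $\mu_2$ to $\mu_1$. In Section \ref{sec:tails} we record what the log-Sobolev inequality says about Lipschitz functions, beyond concentration. The two are combined in Section \ref{sec:stab}, and the examples are given in Section \ref{sec:opt}.

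\section{Preliminaries}\label{sec:pre}

The letters $c,C$ stand for positive universal constants, which may vary from line to line. We write $s_+=\max(s,0)$ and $\log_+s=\log\max(s,1)$. Gradients of Lipschitz functions are defined almost everywhere. If two locally Lipschitz functions agree on a measurable set, so do their gradients almost everywhere on that set.

\subsection{Notation}

Rescaling the metric, we assume in all proofs that $\rho=1$, so that $\kappa=2k$. Put $\gamma:=\beta k$. Then $\theta=1+\gamma-k\alpha$, and hence when $k>0$ and $\theta\ge0$:
\begin{equation}\label{eq:sigma}
\frac1\sigma=\frac{1+\gamma}{k}=\alpha+\frac\theta k ~,\qquad\sigma\le\frac1\alpha\le1 ~.
\end{equation}
Let $e^{D_1}$ and $e^{D_2}$ denote the two factors in the definition of $L$, and let $D:=D_1+D_2=\log L$. By H\"older's inequality, for every measurable set $E$, and (when $b>1$) every measurable $\chi:M\to[0,1]$:
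\begin{equation}\label{eq:Holder}
\mu_1(E)\ge e^{-D_1}\mu_2(E)^\alpha ~,\qquad\int\chi\,d\mu_1\le e^{D_2}\brac{\int\chi\,d\mu_2}^\beta ~.
\end{equation}
In particular $D_1,D_2\ge0$.

\subsection{Needle decomposition}

Let $w$ be a $1$-Lipschitz function on a geodesically convex domain $S$. Write $x\preceq y$ if $w(y)-w(x)=d(x,y)$. Let $T$ be the set of $y\in S$ such that $x\preceq y\preceq z$ for some $x,z\ne y$. Let $T_0$ be the set of points which are not comparable to any other point. On $T$, comparability is an equivalence relation. Its classes are open minimizing geodesics, called \emph{needles}, and we parametrize each of them by the value of $w$.

\begin{thm}[Klartag {\cite[Theorem 1.4]{K}}]\label{thm:needle}
Let $\mu=e^{-\psi}vol_M|_S$ be smoothly $\kappa$-semi-convex, with $\psi\in C^\infty(S)$. Then $T$ is measurable, and there is a disintegration $\mu|_T=\int\mu_I\,d\nu(I)$ over the set of needles. The union of a $\nu$-measurable family of needles is measurable. For $\nu$-almost every $I$, the measure $\mu_I$ has a smooth positive density $p$ on $I$ with $(\log p)''\le\kappa$.
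\end{thm}

We also use the standard fact that $S\setminus(T\cup T_0)$, which consists of the endpoints of needles, has measure zero \cite{EG,FM,K}.

\section{From Dirichlet energy to Lipschitz functions}\label{sec:lip}

In this section we fix $\kappa\ge0$ and $\delta>0$, and denote:
\[
\phi(r):=\frac\kappa2r^2+\delta r ~,\qquad\omega_+(s):=e^{-\phi(s_+)} ~,\qquad\omega_-(s):=\omega_+(-s) ~.
\]

\subsection{The one-dimensional estimate}

The next lemma is in the spirit of the ``five gradients inequality'' of \cite{DMSV}: the direction of a monotone transport determines the sign in an integration by parts.

\begin{lem}\label{lem:1d}
Let $p$ be a smooth positive integrable function on an open interval $I$, with $(\log p)''\le\kappa$. Let $F:I\to[0,1]$ be Lipschitz, and set $\xi:=F\omega_+-(1-F)\omega_-$. Assume that:
\[
\int_I\xi p=0\qquad\text{and}\qquad J(s):=\int_{I\cap(s,\infty)}\xi p\ge0\quad\forall s\in\Real ~.
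\]
Then:
\[
\delta\int_IF\omega_+\,p\le\int_I|F'|(\omega_++\omega_-)\,p ~.
\]
\end{lem}

\begin{proof}
The function $p_0(s):=p(s)e^{-\kappa s^2/2}$ is log-concave. Set $G:=J/p_0\ge0$. Since $J'=-\xi p$, we have almost everywhere:
\begin{equation}\label{eq:G}
(p_0G')'=-(\xi'+\kappa s\xi)p-J(\log p_0)''\ge-(\xi'+\kappa s\xi)p ~.
\end{equation}
We claim that $G$ tends to $0$ at the right end of $I$. This is clear if $p_0$ is non-decreasing. Otherwise $p_0$ is non-increasing near that end, and there:
\[
G(s)\le\int_{I\cap(s,\infty)}\omega_+(x)e^{\kappa x^2/2}dx\longrightarrow0 ~,
\]
as the integrand equals $e^{-\delta x}$ for $x\ge0$. The left end is symmetric, since $J(s)=-\int_{I\cap(-\infty,s)}\xi p$.

Consequently there are $s_1<s_2$, arbitrarily close to the two ends, with $G'(s_1)\ge0\ge G'(s_2)$. For these, (\ref{eq:G}) gives $\int_{s_1}^{s_2}(\xi'+\kappa s\xi)p\ge0$. On the other hand, direct differentiation shows that:
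\[
\xi'+\kappa s\xi\le F'(\omega_++\omega_-)-\delta F\omega_+1_{\set{s>0}}-\delta(1-F)\omega_-1_{\set{s<0}} ~.
\]
Passing to the limit, we deduce:
\[
\delta\brac{\int_{I\cap(0,\infty)}F\omega_+p+\int_{I\cap(-\infty,0)}(1-F)\omega_-p}\le\int_I|F'|(\omega_++\omega_-)p ~.
\]
The expression in brackets equals $\int_IF\omega_+p+J(0)$, and $J(0)\ge0$.
\end{proof}

\subsection{The general case}

The following proposition plays for the Dirichlet energy the role played for the boundary measure in \cite{M1} by the Heintze--Karcher inequality. There, $w$ would be the signed distance to the boundary of an isoperimetric minimizer.

\begin{prop}\label{prop:lip}
Let $\mu$ be $\kappa$-semi-convex, let $f:M\to[0,1]$ be Lipschitz, and let:
\begin{equation}\label{eq:eta}
\eta>\frac{8\pi^2}{\delta^2}\int|\nabla f|^2d\mu ~.
\end{equation}
Then there exists a bounded $1$-Lipschitz function $w$ on $M$ such that for every $r\ge0$:
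\begin{equation}\label{eq:three}
\max\brac{\mu\set{f=1,\ w<r}\ ,\ \mu\set{f=0,\ w>-r}\ ,\ \int_{\set{|w|<r}}|\nabla w|^2d\mu}\le\eta\,e^{\phi(r)} ~.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reductions.} Choose $r_0>0$ with $\eta e^{\delta r_0}\ge1$. Then (\ref{eq:three}) is trivial for $r\ge r_0$, and for $r<r_0$ it is unaffected by truncating $w$ at the levels $\pm r_0$. So we can always arrange that $|w|\le r_0$.

Suppose the proposition is known for $\kappa_j$-semi-convex measures $\mu^j$, where $\mu^j\to\mu$ in total variation and $\kappa_j\to\kappa$. As $|\nabla f|$ is bounded, (\ref{eq:eta}) holds for $\mu^j$ when $j$ is large. A subsequence of the corresponding functions $w_j$, $|w_j|\le r_0$, converges locally uniformly to some $w$. All three integrands in (\ref{eq:three}) are bounded by $1$, so replacing $\mu^j$ by $\mu$ costs $o(1)$. The first two bounds now pass to $w$ by Fatou's lemma. The third passes to $w$ by weak lower semi-continuity of the energy, applied to the truncations of $w_j$ at $\pm r$.

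By Whitney's approximation theorem, any $\psi\in C^2(S)$ can be approximated by $C^\infty$ functions, uniformly together with its Hessian. We may therefore assume that $\mu$ is as in Theorem \ref{thm:needle}. It is enough to construct $w$ on $S$, since it then extends to a $1$-Lipschitz function on $M$. Finally, we may assume that $\set{f=1}$ and $\set{f=0}$ have positive measure, since otherwise one of the constants $w\equiv\mp r_0$ will do.

\medskip\noindent\emph{Step 2: a variational problem.} Set $F:=\sin^2(\pi f/2)$, so that:
\begin{equation}\label{eq:gradF}
\nabla F=\pi\sqrt{F(1-F)}\,\nabla f ~.
\end{equation}
The function $\Omega(s):=\int_s^\infty\omega_+$ is positive and $1$-Lipschitz, and tends to $+\infty$ as $s\to-\infty$. We minimize:
\[
\int\big(F\,\Omega(w)+(1-F)\,\Omega(-w)\big)\,d\mu
\]
over all $1$-Lipschitz functions $w$ on $S$. By Fatou's lemma, a minimizing sequence is bounded at any fixed point. Hence a minimizer $w$ exists, by the Arzel\`a--Ascoli theorem and Fatou's lemma again. Set:
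\[
\xi:=F\omega_+(w)-(1-F)\omega_-(w) ~.
\]

We use the variations familiar from the Monge problem (cf.\ \cite{EG,K}). For a non-empty compact $K\subset S$, let $K^+$ (respectively $K^-$) be the set of $y\in S$ such that $x\preceq y$ (respectively $y\preceq x$) for some $x\in K$. The function:
\[
w_\eps(y):=\min\Big(w(y)\ ,\ \min_{x\in K}\big(w(x)+d(x,y)\big)-\eps\Big)
\]
is $1$-Lipschitz. The quotient $(w-w_\eps)/\eps$ takes values in $[0,1]$, and tends to $1_{K^+}$ as $\eps\downarrow0$. Minimality and dominated convergence give the first of the following inequalities, and the second is symmetric:
\begin{equation}\label{eq:signs}
\int_{K^+}\xi\,d\mu\ge0 ~,\qquad\int_{K^-}\xi\,d\mu\le0 ~.
\end{equation}

If $K\subset T_0$ then $K^\pm=K$. By inner regularity, $\xi=0$ almost everywhere on $T_0$. Next, let $E$ be the intersection of $\set{w>s}$ with a measurable union of needles. For compact $K\subset E$, we have $K\subset K^+\subset E$ up to the null set of endpoints. Hence $\int_E\xi\,d\mu\ge0$. The reverse inequality holds with $\set{w<s}$ in place of $\set{w>s}$. Applying this for all rational $s$, we conclude that for $\nu$-almost every needle $I$:
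\[
\int_{\set{w>s}}\xi\,d\mu_I\ge0\ge\int_{\set{w<s}}\xi\,d\mu_I\qquad\forall s\in\Real ~.
\]
In particular $\int\xi\,d\mu_I=0$, and Lemma \ref{lem:1d} applies on $I$.

\medskip\noindent\emph{Step 3: the estimates.} On such a needle, let $m:=\int F\omega_+(w)\,d\mu_I=\int(1-F)\omega_-(w)\,d\mu_I$. By Lemma \ref{lem:1d}, (\ref{eq:gradF}), the bound $\omega_\pm\le1$ and the Cauchy--Schwarz inequality:
\[
\delta m\le\pi\int|\nabla f|\brac{\sqrt{F\omega_+(w)}+\sqrt{(1-F)\omega_-(w)}}d\mu_I\le2\pi\brac{m\int|\nabla f|^2d\mu_I}^{1/2} ~.
\]
Solving for $m$ and integrating over the needles, we get:
\begin{equation}\label{eq:onT}
\int_T\big(F\omega_+(w)+(1-F)\omega_-(w)\big)\,d\mu\le\frac{8\pi^2}{\delta^2}\int_T|\nabla f|^2d\mu ~.
\end{equation}
The integrand on the left is at least $e^{-\phi(|w|)}\ge e^{-\phi(|w|)}|\nabla w|^2$.

Almost everywhere on $T_0$ we have $\xi=0$, and therefore:
\[
0<F<1 ~,\qquad\log\frac{F}{1-F}=\delta w+\frac\kappa2w|w| ~,\qquad F(1-F)\ge\frac14e^{-\phi(|w|)} ~.
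\]
Comparing gradients in the middle identity gives $\delta|\nabla w|\le\pi|\nabla f|/\sqrt{F(1-F)}$. Hence $e^{-\phi(|w|)}|\nabla w|^2\le4\pi^2\delta^{-2}|\nabla f|^2$ almost everywhere on $T_0$. Moreover, the sets $\set{f=0}$ and $\set{f=1}$ lie in $T$ up to null sets. Together with (\ref{eq:onT}), this shows that each of the integrals:
\[
\int_{\set{f=1}}\omega_+(w)\,d\mu ~,\qquad\int_{\set{f=0}}\omega_-(w)\,d\mu ~,\qquad\int e^{-\phi(|w|)}|\nabla w|^2d\mu
\]
is at most $\eta$. This implies (\ref{eq:three}).
\end{proof}

\section{Interlude: tails of Lipschitz functions}\label{sec:tails}

No curvature assumption is made in this section. The first two parts of the next lemma are standard. The third is a form of Gaussian decay which starts from an arbitrary quantile instead of the mean. It is the property of $\mu_1$ that concentration alone does not provide.

\begin{lem}\label{lem:tails}
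There is a universal constant $C_0\ge6$ for which the following holds. Let $\rho_{LS}(\mu)\ge1$, and let $w$ be bounded and $1$-Lipschitz.
\begin{enumerate}
\item If $\mu\set{w\ge y}\ge e^{-u}$ and $\mu\set{w\le-z}\ge e^{-u'}$, then $y+z\le\sqrt u+\sqrt{u'}$.
\item If $\chi:M\to[0,1]$ is Lipschitz, $\mu\set{\chi>0}\le3/4$ and $v:=\mu\set{\chi=1}>0$, then $v\log(1+\frac1{4v})\le\int|\nabla\chi|^2d\mu$.
\item Let $q,s\ge0$. If $\mu\set{w\ge0}\le e^{-q^2-C_0}$ and $\mu\set{w\ge s}\ge e^{-u}$, then:
\[
\sqrt u\ge s+q-\Delta(s,q) ~,\qquad\Delta(s,q):=\begin{cases}0&\min(s,q)\le1\\ \frac1{16\sqrt q}&\min(s,q)>1\end{cases} ~.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Herbst argument \cite[Section 5.4]{BGL} gives $\mu\set{\pm(w-\int w\,d\mu)\ge r}\le e^{-r^2}$ for $r\ge0$. Hence $y-\int w\,d\mu\le\sqrt u$ and $z+\int w\,d\mu\le\sqrt{u'}$.

(2) Recall that $\Ent_\mu(\chi^2)\ge\int\chi^2V\,d\mu$ whenever $\int e^Vd\mu\le1$. Take $V=\log(1+\frac1{4v})$ on $\set{\chi=1}$, $V=0$ on $\set{0<\chi<1}$, and $V=-\infty$ on $\set{\chi=0}$.

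(3) Set $\ell:=q^2+C_0$, so that $u\ge\ell$. We may assume that $s>0$. The function $\chi:=\sinh(\sqrt\ell\min(w_+,s))$ vanishes outside a set of measure at most $e^{-\ell}$. By Jensen's inequality and the log-Sobolev inequality:
\[
\ell\int\chi^2d\mu\le\Ent_\mu(\chi^2)\le\ell\int_{\set{0<w<s}}(1+\chi^2)\,d\mu ~.
\]
This rearranges to $\cosh^2(s\sqrt\ell)\,\mu\set{w\ge s}\le\mu\set{w>0}$. Thus $u\ge\ell+2s\sqrt\ell-\log4$, which is at least $(s+q)^2$ when $s\le1$.

For $s>1$ we use a truncated Herbst argument. Let $\eps\in(0,1]$ be such that $\ell':=\ell-1-\log(1+\eps^{-2})>0$. For $\lambda\ge0$, set:
\[
\chi_\lambda:=\min(w_+/\eps,1)\,e^{\lambda(w-\eps)_+/2} ~,\qquad H(\lambda):=\int\chi_\lambda^2\,d\mu\ge e^{\lambda(s-\eps)-u} ~.
\]
On the set $\set{0<w<\eps}$ we have $\chi_\lambda^2\log\chi_\lambda^2\ge-1$ and $|\nabla\chi_\lambda|\le1/\eps$. The log-Sobolev inequality for $\chi_\lambda$ therefore gives:
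\[
\lambda H'-H\log H\le\frac{\lambda^2}4H+(1+\eps^{-2})e^{-\ell}=\frac{\lambda^2}4H+e^{-\ell'-1} ~.
\]
The function $H$ increases to infinity and $H(0)\le e^{-\ell}<e^{-\ell'-1}$, so $H(\lambda_0)=e^{-\ell'-1}$ for some $\lambda_0>0$. For $\lambda\ge\lambda_0$, the last display implies that $((1+\log H)/\lambda)'\le1/4$, whence:
\[
\frac{\log H(\lambda)}\lambda\le\frac\lambda4-\brac{\frac{\ell'}{\lambda_0}+\frac{\lambda_0}4}\le\frac\lambda4-\sqrt{\ell'} ~.
\]
The resulting bound also holds for $0<\lambda<\lambda_0$, since then $\log H(\lambda)\le-\ell'\le\lambda^2/4-\lambda\sqrt{\ell'}$. Comparing with the lower bound on $H$ at $\lambda=2\sqrt u$, we obtain:
\[
\sqrt u\ge s-\eps+\sqrt{\ell'} ~.
\]
If $q\le1$, take $\eps=1$; then $\ell'\ge4\ge(q+1)^2$. If $q>1$, take $\eps=1/(32\sqrt q)$. Then:
\[
\ell'-(q-\eps)^2\ge C_0-2+\frac{\sqrt q}{16}-\log(1+1024q)\ge0 ~,
\]
provided $C_0$ is large enough, and so $\sqrt u\ge s+q-2\eps$.
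\end{proof}

\section{Stability with respect to $\norm{h}_{L^a(\mu_2)}\norm{1/h}_{L^b(\mu_2)}$}\label{sec:stab}

\subsection{Capacity inequalities}

Both assertions of Theorem \ref{thm:main} will follow from a single estimate.

\begin{prop}\label{prop:cap}
Under the assumptions of Theorem \ref{thm:main}, let $t\ge1$, and let $f:M\to[0,1]$ be a Lipschitz function with $\mu_2\set{f=1}\ge e^{-t}$ and $\mu_2\set{f=0}\ge1/2$. Then:
\[
\int|\nabla f|^2d\mu_2\ge c\,\Lambda\,(1+\theta^2t)\,e^{-t} ~.
\]
\end{prop}

\begin{proof}
\emph{Step 1: reductions.} It is enough to prove, for $k>0$, that:
\begin{equation}\label{eq:goal}
\int|\nabla f|^2d\mu_2\ge c\,\frac{1+\theta^2t}{Q}\,e^{-t-\sigma D} ~,\qquad Q:=\frac1\sigma+\frac D{1+\gamma} ~.
\end{equation}
Indeed, set $k_0:=1/(2(\alpha+D))$ and recall that $1/\sigma=\beta+1/k$. If $k\ge1$, then $1/\sigma\le2$. If $k_0\le k\le1$, then $\gamma\le1$ and $1/\sigma\le3(\alpha+D)$. In both cases $Q\le C(\alpha+D/(1+\gamma))$, as required. If $k<k_0$, then $\Lambda\le2/(\alpha+D)$, and we apply (\ref{eq:goal}) with $k_0$ in place of $k$. For this value $\theta\ge1/2$, $\sigma D\le1/2$ and $Q\le4(\alpha+D)$, and the proposition follows again.

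Next, replace $f$ by $(2f-1)_+$ if $\mu_1\set{f\le1/2}\ge1/2$, and by $\min(2f,1)$ otherwise. This preserves the hypotheses and multiplies the energy by at most $4$. We may thus assume that:
\begin{equation}\label{eq:half}
\mu_1\set{f=0}\ge1/2\qquad\text{or}\qquad\mu_1\set{f=1}\ge1/2 ~.
\end{equation}

\medskip\noindent\emph{Step 2: choice of parameters.} Set:
\begin{gather*}
E_1:=D_1+2\alpha ~,\qquad E_2:=D_2+\log_+(\gamma/t)+C_0+7 ~,\qquad Y_0:=\sqrt{\frac{E_1+E_2+1/\sigma}{1+\gamma}} ~,\\
u:=\alpha t+E_1 ~,\qquad u_0:=\frac t\sigma+E_1=u+\frac{\theta t}k ~,\\
\eps_1:=\min\brac{\frac1{\sqrt k},\frac1{\sigma Y_0}} ~,\qquad\eps_2:=\sqrt{u_0}-\sqrt u ~,\qquad\eps:=\max\brac{\frac{\eps_1}{30},\frac{\eps_2}2} ~.
\end{gather*}
By (\ref{eq:sigma}), $Y_0\ge1/\sqrt k\ge\eps_1$. We will use Proposition \ref{prop:lip} with $\delta:=2k\eps$, for which $\phi(r)=k(r+\eps)^2-k\eps^2$. Define:
\[
Y:=\max(Y_0,\eps) ~,\quad Z:=\sqrt{Y^2+t/k} ~,\quad y:=Y-\eps ~,\quad z:=Z-\eps ~,\quad\eta:=\tfrac14e^{-\phi(z)} ~.
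\]
Then $0\le y\le z$, $\phi(y)\le kY_0^2$ and $\phi(z)=\phi(y)+t$. Since $t/\sigma=(1+\gamma)(Z^2-Y^2)$, we also have:
\begin{equation}\label{eq:basic}
E_1\le(1+\gamma)Y^2-E_2-\frac1\sigma ~,\qquad u_0\le Z^2+N ~,\qquad\text{where } N:=\gamma Z^2-E_2 ~.
\end{equation}

We claim that:
\begin{equation}\label{eq:claim}
\int|\nabla f|^2d\mu_2\ge\frac{\delta^2\eta}{8\pi^2} ~.
\end{equation}
Suppose not, and let $w$ be given by Proposition \ref{prop:lip} for $\mu=\mu_2$. By (\ref{eq:three}), $\mu_2\set{w\ge y}\ge\frac34e^{-t}$ and $\mu_2\set{w\le-z}\ge\frac14$. Hence by (\ref{eq:Holder}):
\begin{equation}\label{eq:mass}
\mu_1\set{w\ge y}\ge e^{-u} ~,\qquad\mu_1\set{w\le-z}\ge e^{-E_1} ~.
\end{equation}
In Steps 3 and 4 we deduce that:
\begin{equation}\label{eq:contra}
2\eps\ge\eps_2+\frac1{12}\min\brac{\frac1{\sqrt k},\frac1{\sigma Y}} ~.
\end{equation}
This is impossible. Indeed, it forces $2\eps>\eps_2$, so that $\eps=\eps_1/30$ and $Y=Y_0$, and then it gives $\eps_1/15\ge\eps_1/12$.

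\medskip\noindent\emph{Step 3: the case $E_2\ge\gamma YZ$.} This always occurs when $b=1$. Here (\ref{eq:basic}) gives $u_0\le Z^2+\gamma Z(Z-Y)$ and $E_1\le Y^2-\gamma Y(Z-Y)-1/\sigma$. By concavity of the square root:
\[
\sqrt{u_0}\le Z+\frac\gamma2(Z-Y) ~,\qquad\sqrt{E_1}\le Y-\frac\gamma2(Z-Y)-\frac1{2\sigma Y} ~.
\]
Combining this with (\ref{eq:mass}) and Lemma \ref{lem:tails}(1), we obtain:
\[
Y+Z-2\eps\le\sqrt u+\sqrt{E_1}\le Y+Z-\eps_2-\frac1{2\sigma Y} ~,
\]
and (\ref{eq:contra}) follows.

\medskip\noindent\emph{Step 4: the case $E_2<\gamma YZ$.} Now $\gamma>0$ and $N>\gamma Z(Z-Y)$. Set:
\[
m:=\sqrt{\frac{1+\gamma}\gamma N} ~,\qquad R:=\frac m{1+\gamma} ~,\qquad q:=\gamma R ~,
\]
so that $R+q=m$ and $\gamma R^2+q^2=N$. Since $m^2\ge(1+\gamma)Z(Z-Y)$, we have:
\begin{equation}\label{eq:m}
m\ge Z-Y ~,\qquad m^2\ge\frac{1+\gamma}2(Z^2-Y^2)=\frac t{2\sigma} ~.
\end{equation}
Using (\ref{eq:basic}) and $m^2-N=N/\gamma\ge Z(Z-Y)$, we get $(Y+m)^2-u_0\ge2Ym-Y(Z-Y)\ge Ym$. Therefore:
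\begin{equation}\label{eq:slack}
Y+m-\sqrt{u_0}\ge\frac{Ym}{2(Y+m)}\ge\frac14\min(Y,m) ~.
\end{equation}

We test the log-Sobolev inequality for $\mu_1$ on a shell of width $\tau$ at depth $r$, where:
\[
r:=(R-\eps)_+ ~,\qquad\tau:=(1+\gamma+q^2)^{-1/2} ~.
\]
By (\ref{eq:m}), $\eps_2\le(t/k)/\sqrt{u_0}\le\sqrt{t/\sigma}/(1+\gamma)\le\sqrt2R$. So either $\eps\le R$, in which case $r+\eps=R$, or else $r+\eps=\eps=\eps_1/30\le1/\sqrt\gamma$. As $q\tau\le1$ and $\gamma\tau^2\le1$, in both cases $\gamma(r+\eps+\tau)^2\le\gamma R^2+4$. By (\ref{eq:three}) and (\ref{eq:Holder}), each of the three quantities:
\[
\mu_1\set{f=1,\ w<r+\tau} ~,\qquad\mu_1\set{f=0,\ w>-r-\tau} ~,\qquad\int_{\set{|w|<r+\tau}}|\nabla w|^2d\mu_1
\]
is therefore at most:
\begin{equation}\label{eq:shell}
e^{D_2}\brac{\eta e^{\phi(r+\tau)}}^\beta\le e^{D_2+\gamma R^2+4-\gamma Z^2}=e^{-q^2-C_0-3}\min(1,t/\gamma) ~.
\end{equation}
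Furthermore:
\begin{equation}\label{eq:tau}
\tau^{-2}\min(1,t/\gamma)\le9(1+q^2) ~.
\end{equation}
This is clear if $\gamma\le1$. If $\gamma\ge1$, it holds because $q^2\ge m^2/4\ge t/8$.

Assume the first alternative in (\ref{eq:half}), and let $\chi:=\min((w+r+\tau)_+/\tau,1)$. By (\ref{eq:shell}) and (\ref{eq:tau}):
\[
\mu_1\set{\chi>0}\le\frac34 ~,\qquad\int|\nabla\chi|^2d\mu_1\le(1+q^2)e^{-q^2-C_0} ~.
\]
The function $v\log(1+\frac1{4v})$ is increasing, and exceeds $(1+q^2)v$ at $v=e^{-q^2-C_0}$. So Lemma \ref{lem:tails}(2) gives $\mu_1\set{w\ge-r}\le e^{-q^2-C_0}$. Applying Lemma \ref{lem:tails}(3) to $w+r$ and using (\ref{eq:mass}), we get:
\begin{equation}\label{eq:expand}
\sqrt u\ge y+r+q-\Delta\ge Y+m-2\eps-\Delta ~,\qquad\Delta:=\Delta(y+r,q) ~.
\end{equation}
Under the second alternative in (\ref{eq:half}), the same argument applies to $-w$, because $\mu_1\set{-w\ge y}\ge e^{-E_1}\ge e^{-u}$. So (\ref{eq:expand}) holds in either case.

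Let us check that $\Delta\le\frac18\min(Y,m)$. We may assume that $y+r>1$ and $q>1$. Then $\Delta\le\frac1{16}$ and $m>1$, which settles the case $Y\ge1/2$. If $Y<1/2$, then $R\ge r>1/2$, and so $1+\gamma\le3q$. Since $(1+\gamma)Y^2\ge E_1+1/\sigma\ge3$, it follows that $Y\ge1/\sqrt q=16\Delta$.

Now (\ref{eq:slack}) and (\ref{eq:expand}) give $2\eps\ge\eps_2+\frac18\min(Y,m)$. We have $Y\ge1/\sqrt k$, and $m\ge1/\sqrt{2k}$ by (\ref{eq:m}) and $\sigma\le k$. This proves (\ref{eq:contra}), and with it the claim (\ref{eq:claim}).

\medskip\noindent\emph{Step 5: conclusion.} By (\ref{eq:sigma}):
\begin{equation}\label{eq:Y0}
kY_0^2=\sigma(E_1+E_2)+1\le\sigma D+\log_+(\gamma/t)+C ~.
\end{equation}
Hence (\ref{eq:claim}) yields:
\[
\int|\nabla f|^2d\mu_2\ge c\brac{(k\eps_1)^2+(k\eps_2)^2}\min\brac{1,\frac t{1+\gamma}}e^{-t-\sigma D} ~.
\]
Using (\ref{eq:Y0}) again, together with $\log_+(\gamma/t)\le\gamma$, we find:
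\[
\frac1{(k\eps_1)^2}=\max\brac{\frac1k,\frac{Y_0^2}{(1+\gamma)^2}}\le\frac Ck+\frac D{(1+\gamma)^3}\le\frac{CQ}{1+\gamma} ~.
\]
Since $\theta\le1\le t$, this already gives (\ref{eq:goal}) when $t\le1+\gamma$. When $t\ge1+\gamma$, we have $u_0\le3t/\sigma+D\le3tQ$. So in addition $(k\eps_2)^2\ge\theta^2t^2/(4u_0)\ge\theta^2t/(12Q)$, and (\ref{eq:goal}) follows in this case too.
\end{proof}

\subsection{Log-Sobolev and Poincar\'e inequalities}

The passage from capacities to functional inequalities goes back to Maz'ya \cite{Mz}; see Barthe--Roberto \cite{BR} for the log-Sobolev case. We include the short argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By truncation and cut-off, it is enough to treat bounded Lipschitz functions. Let $f$ be such a function, with $\mu_2$-median $0$ and $\int f^2d\mu_2>0$. For $j\in\mathbb Z$, set $A_j:=\set{f\ge2^j}$ and $v_j:=\mu_2(A_j)$. Whenever $v_j>0$, apply Proposition \ref{prop:cap} to $\min((2^{1-j}f-1)_+,1)$ with $t=\log(e/v_j)$. Summing over $j$ gives:
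\[
c\Lambda\sum_j4^jv_j\brac{1+\theta^2\log(e/v_j)}\le\int_{\set{f>0}}|\nabla f|^2d\mu_2 ~.
\]
Let $V:=\log_+(f^2/\int f^2d\mu_2)$. Then $\int e^Vd\mu_2\le2$, so $\int_{A_j}V\,d\mu_2\le v_j\log(2/v_j)$ by Jensen's inequality. Since $f_+^2\le4\sum_j4^j1_{A_j}$, and the same applies to $-f$, we obtain:
\[
c\Lambda\int f^2(1+\theta^2V)\,d\mu_2\le\int|\nabla f|^2d\mu_2 ~.
\]
This bounds the spectral gap. Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent_{\mu_2}((f+s)^2)\le\Ent_{\mu_2}(f^2)+2\int f^2d\mu_2$ for every $s\in\Real$. The right-hand side is at most $\int f^2(2+V)\,d\mu_2$, and the log-Sobolev inequality follows.
\end{proof}

\begin{cor}\label{cor:Lp}
Assume that $\rho_{LS}(\mu_1)\ge\rho>0$, and that $\mu_2=h\mu_1$ is $\kappa$-semi-convex for some $\kappa\ge0$. Then, with $p:=2+2\kappa/\rho$:
\[
\rho_{LS}(\mu_2)\ge\frac{c\,\rho}{\norm{h}_{L^p(\mu_1)}\norm{1/h}_{L^p(\mu_1)}} ~.
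\]
\end{cor}

\begin{proof}
We may assume that both norms are finite; both are at least $1$. Take $a=p-1$ and $b=p+1$. Then $\alpha\le2$, $\theta\ge1/2$, and:
\[
L=\norm{h}_{L^p(\mu_1)}^\alpha\norm{1/h}_{L^p(\mu_1)}^\beta\le\brac{\norm{h}_{L^p(\mu_1)}\norm{1/h}_{L^p(\mu_1)}}^\alpha ~.
\]
Since $\frac1\alpha-\sigma=\frac\theta{\alpha(1+\gamma)}\ge\frac1{4(1+\gamma)}$, we have $L^{1/\alpha-\sigma}\ge1+\frac{\log L}{4(1+\gamma)}$. Hence $\Lambda\ge\frac14\rho L^{-1/\alpha}$.
\end{proof}

\begin{rem}
When $\theta>0$, it follows that $\mu_2$ also satisfies Talagrand's $T_2$ inequality \cite{OV} and, being semi-convex, a Gaussian isoperimetric inequality \cite{BL}, with dimension-free constants.
\end{rem}

\section{Optimality}\label{sec:opt}

\begin{thm}\label{thm:sharp}
Fix $a\in(0,\infty]$, $b\in[1,\infty]$, $\kappa\ge0$ and $\rho>0$. Let $\mu_1$ be the Gaussian measure on $\Real^n$ with density proportional to $e^{-\rho|x|^2}$, for which $\rho_{LS}(\mu_1)=\rho$.
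\begin{enumerate}
\item For every $L_0>1$ there is a $\kappa$-semi-convex $\mu_2$ with $L\le L_0$ such that:
\[
\rho_{LS}(\mu_2)\le\frac{\rho\,\theta^2}\alpha\quad\text{if }\theta\ge0 ~,\qquad\qquad\rho_{SG}(\mu_2)=0\quad\text{if }\theta<0 ~.
\]
\item If $\theta\ge0$, then for every sufficiently large $L_0$ there is a $\kappa$-semi-convex $\mu_2$ with $L\le L_0$ such that:
\[
\rho_{SG}(\mu_2)\le\rho\,L_0^{-\sigma}\log^2L_0\quad\text{if }\kappa>0 ~,\qquad\qquad\rho_{SG}(\mu_2)\le\frac{C\rho}{\log L_0}\quad\text{if }\kappa=0 ~.
\]
\end{enumerate}
\end{thm}

\begin{proof}
As before $\rho=1$. Taking products with Gaussian factors, we may assume that $n=1$. We construct $\mu_2$ with density proportional to $e^{-V}$, where $V+kx^2$ is convex. Multiplying $h$ by a constant does not change $L$, so $L=\norm{e^{x^2-V}}_{L^a(\mu_2)}\norm{e^{V-x^2}}_{L^b(\mu_2)}$.

\medskip
(1) If $a=b=\infty$, take $\mu_2=\mu_1$. Otherwise, in the spirit of \cite{CW}, we insert concave arcs far out in the potential. Choose $\beta\le\beta'\le1\le\alpha'\le\alpha$ with $\beta'<\alpha'$, such that $\alpha'<\alpha$ if $a<\infty$, and $\beta'>\beta$ if $b<\infty$. Set $\theta':=1-k(\alpha'-\beta')$, and:
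\[
P(x):=\frac{x^2}{\beta'}-\brac{k+\frac1{\beta'}}(x-1)^2 ~,\qquad\zeta:=\sqrt{\frac{1-\beta'/\alpha'}{1+k\beta'}}\in(0,1) ~.
\]
Then $P''=-2k$, and $P\ge x^2/\alpha'$ precisely on $[x_0,x_1]:=[\frac1{1+\zeta},\frac1{1-\zeta}]$. Since $(1+k\beta')^2\zeta^2=1-\beta'\theta'/\alpha'$, we have:
\begin{equation}\label{eq:slope}
\frac{P'(x_1)}{2\sqrt{P(x_1)}}=\frac{\sqrt{\alpha'}}{\beta'}\big(1-(1+k\beta')\zeta\big)=\frac{\theta'}{\sqrt{\alpha'}+\sqrt{\alpha'-\beta'\theta'}} ~.
\end{equation}
Let $U_0$ be a smooth convex function with $x^2/\alpha'\le U_0\le x^2$, equal to $x^2/\alpha'$ on $[x_0,x_1]$, and to $x^2$ outside a compact subset of $(0,\infty)$. It is obtained by multiplying $x^2$ by a sufficiently slowly varying function of $\log x$. Set $U:=\max(P,U_0)$. Then $U+kx^2$ is convex, $x^2/\alpha'\le U\le x^2/\beta'$, $U=P$ on $[x_0,x_1]$, and $U=U_0$ elsewhere.

Carry this out along a sequence $(\alpha'_j,\beta'_j)\to(\alpha,\beta)$, obtaining functions $U_j$, $j\ge1$, and define:
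\[
V(x):=x^2+\sum_{j\ge1}\brac{s_j^2U_j(x/s_j)-x^2} ~.
\]
Here $s_j$ increases so rapidly that the summands have disjoint supports, which tend to infinity. Then $V+kx^2$ is convex.

Consider the functions $e^{-V}$, $e^{ax^2-(a+1)V}$ (if $a<\infty$) and $e^{(b-1)V-bx^2}$ (if $b<\infty$). They equal $e^{-x^2}$ outside these supports. On the $j$-th support they are at most $e^{-c_jx^2}$, with $c_j>0$ independent of $s_j$. Their integrals can therefore be made arbitrarily close to $\sqrt\pi$. Also, $V\ge x^2$ if $a=\infty$, and $V\le x^2$ if $b=\infty$. Thus $L\le L_0$, provided the $s_j$ are large enough.

Fix $j$ and drop it from the notation; the $O(\cdot)$ terms below may depend on $j$. Let $\chi$ be a smooth function supported in $(-1,0)$ with $\int\chi^2dx=1$, and set $f:=e^{V/2}\chi(x-sx_1)$. As $s\to\infty$:
\[
\frac{\int(f')^2d\mu_2}{\Ent_{\mu_2}(f^2)}=\frac{s^2P'(x_1)^2/4+O(s)}{s^2P(x_1)+O(s)}\le\frac{(\theta')^2}{\alpha'}+o(1) ~,
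\]
by (\ref{eq:slope}). Choosing each $s_j$ large enough, we get $\rho_{LS}(\mu_2)\le\theta^2/\alpha$.

If $\theta<0$, we may assume that $\theta'<0$. By (\ref{eq:slope}), $P(x_*)>P(x_1)$ for some $x_*\in(x_0,x_1)$. The function $\min((x-sx_*)_+,1)$ has energy at most $e^{-s^2P(x_*)+O(s)}$, and variance at least $e^{-s^2P(x_1)-O(s)}$. Choosing each $s_j$ large enough, we get $\rho_{SG}(\mu_2)=0$.

\medskip
(2) For large $y$, take $V:=\max(k(y^2-x^2),\,x^2-y^2)$. Then $\int e^{-V}dx\ge c/y$, and $h$ is proportional to $e^{-W}$, where $W:=(1+k)(y^2-x^2)_+\ge0$. For $b<\infty$, we have $bW-V=b(1+\gamma)(y^2-x^2)$ on $[-y,y]$. Consequently, for all $b\in[1,\infty]$:
\[
L\le\norm{e^W}_{L^b(\mu_2)}\le Cy^2e^{(1+\gamma)y^2} ~.
\]
Choose $y$ so that the right-hand side equals $L_0$. If $k=0$, the function $x$ has variance at least $y^2/3\ge c\log L_0$. If $k>0$, the function $\max(-1,\min(x,1))$ has variance tending to $1$, and its energy is:
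\[
\mu_2([-1,1])\le Cye^{k-ky^2}=Ce^ky\,(Cy^2)^\sigma L_0^{-\sigma} ~.
\]
Since $\sigma\le1$ and $y^2\le\log L_0$, the assertion follows.
\end{proof}

\begin{rem}
For $a=p-1$ and $b=p+1$, we have $\theta<0$ whenever $1<p\le\kappa/\rho$. The order of the exponent $p$ in Corollary \ref{cor:Lp} is therefore also optimal.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{AS} S.~Aida and I.~Shigekawa. Logarithmic Sobolev inequalities and spectral gaps: perturbation theory. \emph{J. Funct. Anal.} 126, 1994.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BL} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite-dimensional diffusion generator. \emph{Invent. Math.} 123, 1996.

\bibitem{BLW} D.~Bakry, M.~Ledoux and F.-Y.~Wang. Perturbations of functional inequalities using growth conditions. \emph{J. Math. Pures Appl.} 87, 2007.

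\bibitem{BM} F.~Barthe and E.~Milman. Transference principles for log-Sobolev and spectral-gap with applications to conservative spin systems. \emph{Comm. Math. Phys.} 323, 2013. arXiv:1202.5318.

\bibitem{BR} F.~Barthe and C.~Roberto. Sobolev inequalities for probability measures on the real line. \emph{Studia Math.} 159, 2003.

\bibitem{CCG} P.~Cattiaux, P.~Cordero-Encinar and A.~Guillin. Weak functional inequalities for perturbed measures. arXiv:2603.07790.

\bibitem{CG} P.~Cattiaux and A.~Guillin. Functional inequalities for perturbed measures with applications to log-concave measures and to some Bayesian problems. \emph{Bernoulli} 28, 2022. arXiv:2101.11257.

\bibitem{CW} X.~Chen and F.-Y.~Wang. Optimal integrability condition for the log-Sobolev inequality. \emph{Q. J. Math.} 58, 2007.

\bibitem{DMSV} G.~De Philippis, A.~R.~M\'esz\'aros, F.~Santambrogio and B.~Velichkov. BV estimates in optimal transportation and applications. \emph{Arch. Ration. Mech. Anal.} 219, 2016.

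\bibitem{EG} L.~C.~Evans and W.~Gangbo. Differential equations methods for the Monge--Kantorovich mass transfer problem. \emph{Mem. Amer. Math. Soc.} 137, 1999.

\bibitem{FM} M.~Feldman and R.~J.~McCann. Monge's transport problem on a Riemannian manifold. \emph{Trans. Amer. Math. Soc.} 354, 2002.

\bibitem{GRS} N.~Gozlan, C.~Roberto and P.-M.~Samson. From concentration to logarithmic Sobolev and Poincar\'e inequalities. \emph{J. Funct. Anal.} 260, 2011.

\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Statist. Phys.} 46, 1987.

\bibitem{K} B.~Klartag. Needle decompositions in Riemannian geometry. \emph{Mem. Amer. Math. Soc.} 249, 2017. arXiv:1408.6322.

\bibitem{Mz} V.~G.~Maz'ya. \emph{Sobolev Spaces}. Springer, 1985.

\bibitem{M1} E.~Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. \emph{Duke Math. J.} 154, 2010. arXiv:0902.1560.

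\bibitem{M2} E.~Milman. Properties of isoperimetric, functional and transport-entropy inequalities via concentration. \emph{Probab. Theory Related Fields} 152, 2012. arXiv:0909.0207.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.

\end{thebibliography}

\end{document}
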